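# The sharp modulus of continuity for impermeable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the threshold modulus of continuity for a function with impermeable graph is $\sqrt{t\log\log(1/t)}$. Such functions exist with modulus $O(\sqrt{t\log\log(1/t)})$, and none exists with modulus $o(\sqrt{t\log\log(1/t)})$. The same threshold governs $W^{1,\infty}$-removability of graphs. Our examples meet every function of small variation through the origin in a set of optimal size. In particular, for each $\alpha<1/2$ there is an $\alpha$-Hölder function for which all these sets have positive and finite $(1-\alpha)$-dimensional Hausdorff measure.

## 1. Introduction

Write $V(f)$ for the total variation of $f$, and put $E(f,g)=\{t: f(t)=g(t)\}$. Following Buczolich, Leobacher and Steinicke [1], a function $g:[0,1]\to\mathbb R$ has a *permeable graph* if, for all $y\in\mathbb R$ and $\delta>0$, there is an $f$ with $f(0)=f(1)=y$ and $V(f)<\delta$ such that $E(f,g)$ has countable closure. Otherwise the graph is *impermeable*. It is *finitely permeable* if $E(f,g)$ can always be made finite.

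A compact set $\Gamma\subset\mathbb R^2$ is *$W^{1,\infty}$-removable* if every continuous function on $\mathbb R^2$ that belongs to $W^{1,\infty}(\mathbb R^2\setminus\Gamma)$ belongs to $W^{1,\infty}(\mathbb R^2)$. For graphs of continuous functions this is equivalent to permeability (Proposition 5), so the state of the art includes the results on removability.

### Previous results

* In [1] an impermeable graph is constructed with Hölder exponent $\log 10/\log 234\approx0.42$. For $f(0)=0$ and $V(f)<1$, its sets $E(f,g)$ are shown to have Hausdorff dimension between about $0.127$ and $0.685$. A second example, which is not Hölder, has sets of dimension $1$. The authors ask which bounds $d(\alpha)\le\dim_H E(f,g)\le D(\alpha)$ can be obtained with an $\alpha$-Hölder $g$.
* Kaufman [4] and Tecu [7] constructed $\alpha$-Hölder graphs that are not $W^{1,\infty}$-removable, for every $\alpha<1/2$. Tecu proved removability for $\alpha>1/2$.
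* Liu [6, Section 1] reports that a separate note, which I have not seen, proves removability at $\alpha=1/2$.
* Doherty and Miller [2] proved that the Brownian graph is almost surely $W^{1,\infty}$-removable.

These results settle the existence question on the Hölder scale. They leave undecided the moduli between $\sqrt t$ and the powers $t^{1/2-\varepsilon}$, such as $\sqrt t\,(\log(1/t))^a$ with $a>0$.

### New results

Call $\omega:(0,1]\to(0,\infty)$ *admissible* if it is continuous and nondecreasing, $\omega(0+)=0$, and $\omega(t)/\sqrt t$ is nonincreasing. Examples are $t^\alpha$ for $0<\alpha\le 1/2$, $\sqrt{t\log\log(e^e/t)}$, and $1/\log(e^2/t)$. Let $C^\omega$ be the class of $g:[0,1]\to\mathbb R$ satisfying $|g(t)-g(s)|\le C\omega(|t-s|)$ for some $C$.

**Theorem 1.** *Let $\omega$ be admissible. The class $C^\omega$ contains a function with impermeable graph if and only if*
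$$\liminf_{t\to0}\frac{\omega(t)}{\sqrt{t\log\log(1/t)}}>0. \tag{1}$$
*The same holds with "not $W^{1,\infty}$-removable" in place of "impermeable".*

Both directions hold in a stronger form. For an interval $J$ let $\operatorname{osc}(J)$ be the length of $g(J)$, and put
$$A_g(\delta)=\sup\{\operatorname{osc}(J)^2/|J| : J\subset[0,1],\ |J|\ge\delta\}.$$

**Theorem 2.** *If $g$ is continuous and has impermeable graph, there is $c>0$ such that*
$$A_g(\delta)\ge c\log\log(1/\delta)\qquad\text{for all }0<\delta<1/e.$$
*In particular, if the modulus of continuity of $g$ is $o(\sqrt{t\log\log(1/t)})$, then its graph is finitely permeable and $W^{1,\infty}$-removable.*

Let $\mathcal H^\varphi$ denote Hausdorff measure with gauge $\varphi$.

**Theorem 3.** *Let $\omega$ be admissible and satisfy (1), and put $\varphi(t)=t/\omega(t)$. There are $g\in C^\omega$ and $c>0$ such that*
$$\mathcal H^\varphi(E(f,g))\ge c\qquad\text{whenever } f(0)=0\text{ and }V(f)\le1.$$
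*If $\omega(t)=t^\alpha$ with $0<\alpha<1/2$, then $g$ can be chosen so that, in addition,*
$$\mathcal H^{1-\alpha}(E(f,g))\le C(1+V(f))$$
*for every $f$ of bounded variation.*

This answers the question in [1]. For $\alpha<1/2$ one can have $d(\alpha)=D(\alpha)=1-\alpha$, while for $\alpha\ge1/2$ no positive lower bound is possible. The choice $\omega(t)=1/\log(e^2/t)$ recovers the dimension-one theorem of [1].

The gauge in Theorem 3 is optimal. Take any $g\in C^\omega$, and let $m_n(y)$ count the intervals $[i/n,(i+1)/n]$ whose image contains $y$. Then $\int m_n(y)\varphi(1/n)\,dy\le C$. By Fatou's lemma, $\mathcal H^\varphi(g^{-1}(y))<\infty$ for almost every $y$. Now take $f(0)=0$ and $f=y$ on $(0,1]$, for such a $y\in[-1,1]$.

### Method and credit

Impermeability turns out to be equivalent to the existence of a kind of local time that is uniformly Lipschitz in the level. Functions of this type, built by redistributing mass with partitions of unity, are the exceptional functions of [7] and [2]. That permeability implies Lipschitz removability is due to Leobacher and Steinicke [5]; see also [1].

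The main new ingredients are a splitting identity for crossings (Lemma 6) and a substitution rule that pushes the slope of the local time back towards zero (Lemma 7). They are combined with two standard devices: a density increment argument, and an exponential drift estimate in the style of Hajek [3]. The proofs use none of the results quoted above.

## 2. Potentials

Let $g:[0,T]\to\mathbb R$ be continuous. A *potential for $g$ with constant $K$* is a function $u:[0,T]\times\mathbb R\to\mathbb R$ such that:

* **(P1)** $u(0,\cdot)=0$, and $u(t,y)$ is nondecreasing in $t$;
* **(P2)** $u(t,\cdot)$ is $K$-Lipschitz for every $t$;
* **(P3)** $u(s,y)=u(t,y)$ whenever $y\notin g([s,t])$.

For $J=[s,t]$ put $u_J=u(t,\cdot)-u(s,\cdot)$. This function is nonnegative and $2K$-Lipschitz. It vanishes outside $g(J)$, hence also at the endpoints of $g(J)$. Therefore
$$0\le u_J\le K\operatorname{osc}(J). \tag{2}$$
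In particular, $u$ is bounded and continuous.

For a partition $0=t_0<\dots<t_n=T$ with $J_i=[t_{i-1},t_i]$, telescoping $u(t_i,f(t_i))$ and using (P2) gives
$$\Big|u(T,f(T))-\sum_{i=1}^n u_{J_i}(f(t_i))\Big|\le K\,V(f). \tag{3}$$

**Lemma 4.** *Let $\varphi$ be continuous and increasing with $\varphi(0)=0$. Suppose that $u_J\le M\varphi(|J|)$ for all sufficiently short $J$. Then every $f$ of bounded variation satisfies*
$$u(T,f(T))\le K\,V(f)+M\,\mathcal H^\varphi(E(f,g)).$$

*Proof.* Let $\varepsilon>0$. The function $f$ has at most countably many discontinuities. Cover them and $E(f,g)$ by short open intervals $O_j$ with
$$\sum_j\varphi(|O_j|)\le\mathcal H^\varphi(E(f,g))+\varepsilon.$$
Each remaining point lies in a relatively open interval $W$ with $f(W)\cap g(W)=\emptyset$.

Take a finite subcover of $[0,T]$. Moving from left to right through it, choose a partition in which each $J_i$ lies in a member of the subcover, with different members for different $i$. If $J_i\subset W$, then $u_{J_i}(f(t_i))=0$ by (P3). If $J_i\subset O_j$, then $u_{J_i}\le M\varphi(|O_j|)$. Apply (3) and let $\varepsilon\to0$. ∎

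**Proposition 5.** *For a continuous $g:[0,1]\to\mathbb R$ with graph $\Gamma$, the following are equivalent.*

* (a) *The graph is permeable.*
* (b) *Every potential for $g$ is zero.*
* (c) *For all $y\in\mathbb R$ and $\delta>0$ there is a step function $f$ with $f(0)=f(1)=y$, $V(f)<\delta$ and $E(f,g)$ finite.*
* (d) *$\Gamma$ is $W^{1,\infty}$-removable.*

*Proof.* (a)⇒(b). By (2), Lemma 4 applies with $\varphi(r)=r+\sup_{|J|\le r}\operatorname{osc}(J)$. Countable sets are $\mathcal H^\varphi$-null, so $u(1,y)\le K\delta$ for all $y$ and $\delta$. Hence $u=0$.

(b)⇒(c). Fix $y_0$. Let $D(t,y)$ be the infimum of $V(f)+|f(t)-y|$ over all step functions $f$ on $[0,t]$ that satisfy $f(0)=y_0$ and agree with $g$ at only finitely many points. It is finite, because $f$ may jump at once above $\max g$. It is $1$-Lipschitz in $y$, and $D(0,y)=|y-y_0|$.

For $s<t$, restricting $f$ to $[0,s]$ gives $D(s,y)\le D(t,y)$. If $y\notin g([s,t])$, extending a function on $[0,s]$ by the constant $y$ gives the reverse inequality. Thus $D(t,y)-|y-y_0|$ is a potential, and (b) gives $D(1,y_0)=0$. Take a nearly optimal $f$ and change its value at $1$ to $y_0$.

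(c)⇒(a) is immediate.

(c)⇒(d). Let $F$ be continuous and belong to $W^{1,\infty}(\mathbb R^2\setminus\Gamma)$, with gradient bounded by $L$. Then $F$ is $L$-Lipschitz on every segment that meets $\Gamma$ in a finite set. This covers vertical segments, and horizontal segments outside the strip $0<t<1$.

For $0\le s<t\le1$, join $(s,y)$ to $(t,y)$ using the horizontal pieces of the step function in (c) and vertical segments of total length at most $3\delta$. This gives $|F(t,y)-F(s,y)|\le L(t-s+3\delta)$. Letting $\delta\to0$ shows that $F$ is Lipschitz.

(d)⇒(b). Extend a potential $u$ to $\mathbb R^2$ so that it is independent of $t$ for $t\le0$ and for $t\ge1$. It is bounded and continuous. Off $\Gamma$ it is locally independent of $t$ and locally $K$-Lipschitz. By (d) it is Lipschitz. Since $\Gamma$ has zero area, $\partial_tu=0$ almost everywhere, so $u=u(0,\cdot)=0$. ∎

## 3. Proof of Theorem 2

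Suppose that $g$ has impermeable graph. By Proposition 5 it has a nonzero potential $u$, which we normalize so that $K=1$. Put
$$\mu(J)=\int u_J(y)\,dy,\qquad \rho=\mu([0,1])>0.$$
The interval function $\mu$ is nonnegative and additive. By (2),
$$\mu(J)\le\operatorname{osc}(J)^2. \tag{4}$$

Call $J=[s,t]$, with $s<t$, a *crossing* if all values of $g$ on $(s,t)$ lie strictly between $g(s)$ and $g(t)$. Its *height* is $\operatorname{osc}(J)=|g(t)-g(s)|$. If $I$ is a closed interval, every nondegenerate closed subinterval of $g(I)$ is the image of a crossing contained in $I$.

**Lemma 6.** *Let $J$ be a crossing of height $h$, and let $n\ge1$ be an integer. There is a crossing $J'\subset J$ with*
$$\operatorname{osc}(J')\ge3^{-n}h,\qquad \mu(J')\le\frac6n\operatorname{osc}(J')^2 .$$

*Proof.* Suppose not. Put $v(t)=u(t,g(t))$ and $\Delta([s,t])=v(t)-v(s)$. If $P=[s,t]$ is a crossing, then $u_P(g(s))=0$. Thus $\Delta(P)=u(t,g(t))-u(t,g(s))$, and
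$$|\Delta(P)|\le\operatorname{osc}(P). \tag{5}$$

Let $P=[s,t]\subset J$ be a crossing of height at least $3^{1-n}h$. Choose a crossing $P'\subset P$ whose image is the middle third of $g(P)$. By assumption, there is a $y$ in this middle third with
$$u_P(y)\ge u_{P'}(y)\ge\frac{\mu(P')}{\operatorname{osc}(P')}>\frac2n\operatorname{osc}(P).$$

Let $\sigma$ and $\tau$ be the first and last times in $P$ at which $g=y$. Then $P_1=[s,\sigma]$ and $P_2=[\tau,t]$ are crossings. Their heights add up to $\operatorname{osc}(P)$, and each is at least $\operatorname{osc}(P)/3$. Since $u_{P_1}(y)=u_{P_2}(y)=0$, we have $v(\tau)-v(\sigma)=u_P(y)$. Hence
$$\Delta(P)=\Delta(P_1)+u_P(y)+\Delta(P_2)>\Delta(P_1)+\Delta(P_2)+\frac2n\operatorname{osc}(P).$$

Start with $J$ and split every crossing in this way, for $n$ rounds. In each round the heights add up to $h$. Applying (5) to $J$ and to the $2^n$ final crossings $P$ gives
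$$h\ge\Delta(J)>\sum_P\Delta(P)+2h\ge h,$$
a contradiction. ∎

Fix $0<\delta<1/e$ and write $A=A_g(\delta)$. By (4), $A\ge\rho$. An interval shorter than $\delta$ lies in one of length $\delta$, so
$$\operatorname{osc}(J)^2>A\delta\quad\Longrightarrow\quad |J|\ge\operatorname{osc}(J)^2/A. \tag{6}$$
Put
$$n=\lceil12A/\rho\rceil,\qquad \theta=\frac{9^{-n}\rho^2}{4A^2},\qquad \operatorname{dens}(I)=\frac{\mu(I)}{|I|}.$$

**Claim.** *If $\operatorname{dens}(I)\ge\rho$ and $\theta|I|>\delta$, there is an interval $I'\subset I$ with $|I'|\ge\theta|I|$ and $\operatorname{dens}(I')\ge\operatorname{dens}(I)+A\theta$.*

By (4), $I$ contains a crossing whose squared height is at least $\rho|I|$. The crossing $J'$ given by Lemma 6 satisfies
$$\operatorname{osc}(J')^2\ge9^{-n}\rho|I|=\frac{4A^2}{\rho}\theta|I|>A\delta.$$
By (6) and Lemma 6,
$$|J'|\ge\frac{4A}\rho\theta|I|,\qquad \mu(J')\le\frac{6A}{n}|J'|\le\frac\rho2|J'|.$$

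Let $I_1,I_2$ be the parts of $I$ on the two sides of $J'$. Then
$$\sum_{i=1}^2\big(\mu(I_i)-\operatorname{dens}(I)|I_i|\big)=\operatorname{dens}(I)|J'|-\mu(J')\ge2A\theta|I|.$$
So one of them, call it $I'$, satisfies $\mu(I')\ge\operatorname{dens}(I)|I'|+A\theta|I|$. This gives the density bound. It also gives $\operatorname{osc}(I')^2\ge A\theta|I|>A\delta$, so $|I'|\ge\theta|I|$ by (6). The claim is proved.

Let $N=\lceil1/\theta\rceil$. If $\theta^N>\delta$, we can apply the claim $N$ times, starting from $[0,1]$. This produces an interval of length greater than $\delta$ and density at least $\rho+A$. That contradicts (4) and the definition of $A$.

Hence $\delta\ge\theta^N$. Using $N\le2/\theta$, $\log x\le x/2$ and $n\le13A/\rho$, we obtain
$$\log\log\frac1\delta\le2\log\frac1\theta=2n\log9+4\log\frac{2A}\rho\le\frac{62A}{\rho}.$$
This is the inequality of Theorem 2, with $c=\rho/62$.

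If the modulus of $g$ is $o(\sqrt{t\log\log(1/t)})$, then $A_g(\delta)=o(\log\log(1/\delta))$. The last assertion of the theorem therefore follows from Proposition 5. ∎

## 4. A substitution rule that reduces slopes

Fix $b=256$ and let $\Lambda(x)=\max(1-|x|,0)$. Comparing values at the integers gives
$$b\Lambda(x/b)=\sum_{|i|<b}(b-|i|)\Lambda(x-i). \tag{7}$$
A *word* is a sequence of $b^2$ integers, called letters, in which each $i$ with $|i|<b$ occurs $b-|i|$ times. It specifies an order in which to add the small hats in (7).

Let $p,q\in\mathbb Z$. Start with a function of slope $p$ on $[-b,0]$ and slope $q$ on $[0,b]$. Read a word from left to right, adding $\Lambda(x-i)$ at each occurrence of $i$. The *load* of that occurrence is the largest absolute slope on $[i-1,i+1]$, immediately before or after the addition. The corresponding quantity for the large hat is
$$X=\max(|p|,|p+1|,|q|,|q-1|)\ge1.$$

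**Lemma 7.**

1. *For each $\nu\in\{-1,0,1\}$ there is a word whose first letter is within $1$ of $\nu b$, whose last letter is $0$, whose consecutive letters differ by $1$, and whose loads are all at most $X+2$. If $X\ge2$, the average of $2^{\text{load}}$ over this word is at most $\frac78\,2^X$.*
2. *If $X\ge2$, there is a word whose loads are all at most $X$, with at least one load at most $X-1$.*

*Proof.* At any stage let $c_i$ be the number of occurrences of $i$ read so far, with $c_{\pm b}=0$. For $0\le i<b$ put
$$e_i=c_i-c_{i+1},\qquad d_i=c_{-i}-c_{-i-1}.$$
The current slope is $q-e_i$ on $[i,i+1]$ and $p+d_i$ on $[-i-1,-i]$. All the $e_i$ and $d_i$ start at $0$ and end at $1$.

**Part 1.** By reflection it suffices to treat $\nu=0$ and $\nu=-1$. Put $m=b/2$ and define the loops
$$R_r=(1,2,\dots,r-1,r,r-1,\dots,1,0),\qquad L_r=-R_r,$$
with $R_1=(1,0)$. Use the words
$$\begin{aligned}
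\nu=0:&\quad R_{r_1}L_{l_1}\cdots R_{r_m}L_{l_m},\\
\nu=-1:&\quad (-b+1,\dots,-1,0)\,R_{r_1}L_{l_1}\cdots L_{l_{m-1}}R_{r_m}.
\end{aligned}$$

The $r_j$ are $1,3,\dots,b-1$. They are taken in increasing order if $q\ge1$, and in decreasing order otherwise.

The $l_j$ are $1,3,\dots,b-1$ if $\nu=0$, and $2,4,\dots,b-2$ if $\nu=-1$. They are taken in increasing order if $-p\ge1$, and in decreasing order otherwise.

A loop $R_r$ contains each of $1,\dots,r-1$ twice and each of $0,r$ once. It follows that both sequences are words. They have the required first letter, last letter and steps.

*The maximal load.* First let $i\ge1$. A complete loop $R_r$ adds $1$ to $e_i$ if $i\in\{r-1,r\}$, and leaves it unchanged otherwise. So $e_i\in\{0,1\}$ between loops. During a loop, $e_i$ stays within $1$ of its value at the start of that loop. The same statements hold for $d_i$ and the loops $L_l$. The initial run, if present, sets $d_{b-1}=1$ and takes every other $d_i$ from $0$ to $-1$ and back to $0$.

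Next consider $e_0$. During $R_r$ it stays between its initial value and that value minus $2$. The net change is $-1$, except for $R_1$, where it is $0$. Each loop $L_l$, and the initial run, adds $1$ at its last letter. Since the loops alternate, $e_0\in\{0,1,2\}$ at the start of every $R_r$. Thus $e_0\in[-2,2]$ throughout. In the same way, $d_0\in\{1,2\}$ at the start of every $L_l$, and $d_0\in[-1,2]$ throughout.

All the $e_i$ and $d_i$ therefore stay in $[-2,2]$, so every load is at most $X+2$.

*The average.* Let $X\ge2$. At the start of $R_r$, the numbers $e_1,\dots,e_{r-2}$ have a common value $\beta$. It is $1$ for the increasing order and $0$ for the decreasing order.

Let $2\le i\le r-2$. The first occurrence of $i$ in $R_r$ changes $(e_{i-1},e_i)$ from $(\beta+1,\beta)$ to $(\beta,\beta+1)$. The second changes it from $(\beta,\beta-1)$ to $(\beta-1,\beta)$. Their loads are
$$\max(|q-\beta|,|q-\beta-1|)\quad\text{and}\quad\max(|q-\beta|,|q-\beta+1|).$$
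If $q\ge1$, then $\beta=1$, and these are at most $X-1$ and $X$ respectively. If $q\le0$, then $\beta=0$, and they are at most $X$ and $X-1$. The same calculation, with $-p$ in place of $q$, applies to the loops $L_l$.

These pairs account for all letters except the initial run and at most six letters in each loop. That leaves at most $7b$ letters. Hence the average of $2^{\text{load}}$ is at most
$$\Big(\frac34+\frac{7b}{b^2}\cdot4\Big)2^X\le\frac78\,2^X.$$

**Part 2.** Suppose $q\le0$. Concatenate the rows $(r,r-1,\dots,-r)$ for $r=b-1,b-2,\dots,0$. Before row $r$ we have $e_i=d_i=0$ for $i\le r$, and $e_i=d_i=1$ for $i>r$. Throughout the word, $d_i\in\{0,1\}$ and $e_i\in\{-1,0,1\}$. As $|q+1|\le|q-1|$, all loads are at most $X$. The second letter has load $\max(|q|,|q+1|)\le X-1$.

If $q\ge1$, read this word backwards. The values of $d_i$ and $e_i$ are replaced by $1-d_i$ and $1-e_i$. As $|q-2|\le q$, all loads are again at most $X$. The second-to-last letter has load $\max(|q-1|,|q-2|)\le X-1$. ∎

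The words in part 1 move continuously but may raise the load. The word in part 2 never raises the load, but it has jumps. We will need part 2 so rarely that all its jumps can be filled in using a finite amount of extra time.

## 5. Proof of Theorem 3

### 5.1 Parameters

Multiplying $\omega$ by a large constant, we may assume that $\omega(1)\ge2$ and that $\omega(t)^2\ge t\log\log(1/t)$ for small $t$.

For $k\ge0$ put $h_k=b^{-k}$, and choose $t_k$ with $\omega(t_k)=h_k$. Then $t_k$ decreases to $0$. By admissibility, $h_k^2/t_k$ is nondecreasing and at least $4$. Let $N_k$ be the least power of $2$ with $N_k\ge h_k^2/t_k$, and put
$$w_k=h_k^2/N_k,\qquad \lambda_k=N_{k+1}/N_k\in\mathbb N.$$
Since $t_k/2<w_k\le t_k$, admissibility gives
$$h_k/2\le\omega(w_k)\le h_k. \tag{8}$$
Also $t_k\le h_k^2\le e^{-k}$, so $N_k\ge\log k$ for large $k$. Hence
$$\sum_k4^{-N_k}<\infty. \tag{9}$$
This is the only place where (1) is used.

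### 5.2 Cells

Generation $k$ consists of the $1/w_k$ consecutive intervals of length $w_k$ in $[0,1]$, called *cells*. They have the form $[\sigma,\tau)$, except that the last is closed. Each cell $P$ will have a position $j(P)\in\mathbb Z$ and a hat
$$\Lambda_P(y)=h_k\Lambda\big(y/h_k-j(P)\big).$$

Let $S_P$ be the sum of the hats of the cells preceding $P$ in its generation. The *load* $X(P)$ is the largest absolute slope of $S_P$ or $S_P+\Lambda_P$ on the support of $\Lambda_P$. The function $S_P$ has a constant integer slope on each half of this support. So after translation and scaling we are in the setting of Lemma 7.

Call $P$ *critical* if $X(P)\ge2N_k-1$.

All $N_0$ cells of generation $0$ have position $0$. Given generation $k$, choose a word $(i_1,\dots,i_{b^2})$ for each cell $P$ as follows.

* If $P$ is critical, use part 2 of Lemma 7.
* Otherwise use part 1. Take $\nu=j(P^-)-j(P)$ if $P$ has a predecessor $P^-$ and this difference lies in $\{-1,0,1\}$. In all other cases take $\nu=0$.

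Form the list $bj(P)+i_1,\dots,bj(P)+i_{b^2}$, and repeat each entry $\lambda_k$ times in succession. These are the positions of the $b^2\lambda_k$ cells of generation $k+1$ contained in $P$.

By (7), the hats of these cells add up to $\lambda_k\Lambda_P$. Within a block of repetitions, each partial sum of hats is $\lambda_k$ times a convex combination of the unrepeated sums before and after that letter. So a letter of load $X'$ produces cells of load at most $\lambda_kX'$.

The loads in generation $0$ are at most $N_0$. If all loads in generation $k$ are at most $2N_k$, our choice of words gives $X'\le2N_k$ for every letter. By induction,
$$X(P)\le2N_k\quad\text{for every cell }P\text{ of generation }k. \tag{10}$$

**Lemma 8.** *The proportion $\kappa_k$ of critical cells in generation $k$ satisfies $\sum_k\kappa_k<\infty$.*

*Proof.* Let $Z_k$ be the average of $2^{X(P)-2N_k}$ over generation $k$, and put $\gamma=1/(2b^2)$. By Lemma 7, the average of $2^{X'}$ over the word chosen for $P$ is at most $(1-\gamma)2^{X(P)}+8$. The constant $8$ covers the case $X(P)=1$.

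A cell $Q$ produced by a letter of load $X'\le 2N_k$ satisfies
$$X(Q)-2N_{k+1}\le\lambda_k(X'-2N_k)\le X'-2N_k.$$
Consequently
$$Z_{k+1}\le(1-\gamma)Z_k+8\cdot4^{-N_k}.$$
By (9), $\sum Z_k<\infty$. Finally, $\kappa_k\le2Z_k$. ∎

### 5.3 The function

Let $G_k=j(P)h_k$ on each cell $P$ of generation $k$. Then
$$|G_{k+1}-G_k|\le(b-1)h_{k+1}=h_k-h_{k+1}.$$
So $G_k$ converges uniformly to a right-continuous function $G$ with left limits, and $|G-G_k|\le h_k$.

A *node* of generation $k$ is a common endpoint of two cells of that generation. It is *broken* in that generation if their positions differ by more than $1$. No node is broken in generation $0$. Call $\tau$ a *break of order $k$* if $k+1$ is the first generation in which it is a broken node. We need three facts.

* **$G$ is continuous except at breaks.** At a point that is never a node, every $G_k$ is continuous. At a node that is unbroken in generation $k$, the jump of $G$ is at most $3h_k$.
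* **At a break of order $k$, the jump is at most $3h_k$.** Such a point is either interior to a cell of generation $k$ or an unbroken node of that generation.
* **There are at most $(b^2+1)\kappa_k/w_k$ breaks of order $k$.** By part 1 of Lemma 7, none occurs inside a noncritical cell of generation $k$. By the choice of $\nu$, none occurs at an unbroken node between two noncritical cells. Repeating a letter creates none. So each lies at one of $b^2+1$ points in the closure of a critical cell.

Put $\ell_\tau=w_k$ at a break $\tau$ of order $k$, and $\ell_\tau=0$ at all other points. By Lemma 8,
$$T=1+\sum_\tau\ell_\tau<\infty.$$
We insert an interval of length $\ell_\tau$ at each break. Precisely, let $\pi:[0,T]\to[0,1]$ be the nondecreasing $1$-Lipschitz map with fibres
$$\pi^{-1}(\tau)=\Big[\tau+\sum_{\sigma<\tau}\ell_\sigma,\ \tau+\sum_{\sigma\le\tau}\ell_\sigma\Big].$$
On the fibre over a break $\tau$, let $g$ run affinely from $G(\tau-)$ to $G(\tau)$. Elsewhere put $g=G\circ\pi$.

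For a cell $P$ of generation $k$ with endpoints $\sigma<\tau$, put $\widetilde P=[\max\pi^{-1}(\sigma),\min\pi^{-1}(\tau)]$. Then
$$|\widetilde P|\ge w_k,\qquad |g-j(P)h_k|\le h_k\ \text{ on }\widetilde P. \tag{11}$$

We claim that
$$|J|<w_k\quad\Longrightarrow\quad\operatorname{osc}(J)\le7h_k. \tag{12}$$
By (11), such an interval $J$ lies in the union of two consecutive sets $\widetilde P$ and the fibre between them. Each $\widetilde P$ contributes at most $2h_k$ to the oscillation. Suppose the fibre is nondegenerate, and lies over a break of order $i$.

* If $i\ge k$, then $g$ changes by at most $3h_k$ on the whole fibre.
* If $i<k$, its absolute slope there is at most $3h_i/w_i=3N_i/h_i\le3h_k/w_k$.

In both cases the fibre contributes at most $3h_k$. This proves (12).

If $w_{k+1}\le|J|<w_k$, then (8) and (12) give
$$\operatorname{osc}(J)\le7b\,h_{k+1}\le14b\,\omega(|J|). \tag{13}$$
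In particular, $g$ is continuous.

### 5.4 The potential and the lower bound

For $x\in[0,1]$ define
$$U_k(x,y)=\frac1{N_k}\sum_{P\text{ in generation }k}\frac{|P\cap[0,x]|}{w_k}\,\Lambda_P(y).$$
This is nondecreasing in $x$. Adding a hat changes slopes only on its support, so (10) shows that $U_k(x,\cdot)$ is $2$-Lipschitz.

By (7), $U_{k+1}(x,\cdot)=U_k(x,\cdot)$ whenever $x$ is an endpoint of a cell of generation $k$. Monotonicity then gives $|U_{k+1}-U_k|\le h_k/N_k$. Let $U$ be the uniform limit. It satisfies $U(1,\cdot)=\Lambda$, and its increment over a cell $P$ of generation $k$ is
$$U_P=\Lambda_P/N_k\le w_k/h_k. \tag{14}$$

Put $u(t,y)=U(\pi(t),y)$. It satisfies (P1) and (P2) with $K=2$.

To check (P3), let $y\notin g(J)$ for a closed interval $J$, and take $k$ so large that $\operatorname{dist}(y,g(J))>2h_k$. If a cell $P$ of generation $k$ overlaps $\pi(J)$ in positive length, then $\widetilde P$ meets $J$. By (11), $\Lambda_P(y)=0$. So $U_k(\cdot,y)$ is constant on $\pi(J)$ for all large $k$, which proves (P3).

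Let $w_{k+1}\le|J|<w_k$. Then $\pi(J)$ meets at most $3|J|/w_{k+1}$ cells of generation $k+1$. By (14) and (8),
$$u_J\le\frac{3|J|}{h_{k+1}}\le\frac{3b\,|J|}{\omega(|J|)}=3b\,\varphi(|J|).$$
By admissibility, $\varphi$ is continuous and increasing with $\varphi(0+)=0$. Lemma 4 now gives
$$3b\,\mathcal H^\varphi(E(f,g))\ge\Lambda(f(T))-2V(f).$$
If $f(0)=0$ and $V(f)\le1/4$, the right side is at least $1/4$.

Finally, put $g_1(t)=4g(Tt)$ on $[0,1]$. For small $r$ we have $\omega(Tr)\le\sqrt T\,\omega(r)$ and $\varphi(Tr)\le T\varphi(r)$. Hence $g_1\in C^\omega$ by (13), and
$$\mathcal H^\varphi(E(f,g_1))\ge\frac1{12bT}\qquad\text{whenever }f(0)=0,\ V(f)\le1.$$
This proves the first part of Theorem 3.

### 5.5 The upper bound in the Hölder case

Take $\omega(t)=Lt^\alpha$ with $\alpha<1/2$. Then $N_k\ge L^{1/\alpha}b^{k(1/\alpha-2)}$, so for large $L$ we have $\sum_k2/N_k\le1$. By induction, the loads in generation $k$ satisfy
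$$\frac{X(P)}{N_k}\le1+\sum_{i<k}\frac2{N_i}\le2-\frac2{N_k}.$$
There are therefore no critical cells and no breaks. Thus $T=1$, $g=G$ and $u=U$.

Let $f$ have bounded variation. We count the cells of generation $k$ that meet $E(f,g)$. There are at most $V(f)/h_k$ cells on whose closure the variation of $f$ exceeds $h_k$.

Let $P$ be any other cell meeting $E(f,g)$, and let $t_P$ be its right endpoint. Then $|f(t_P)-j(P)h_k|\le2h_k$. Since $\sum_{i=-2}^2\Lambda(x+i)=1$ for $|x|\le2$, equation (14) gives
$$\sum_{i=-2}^2u_P\big(f(t_P)+ih_k\big)=\frac{h_k}{N_k}.$$
On the other hand, (3) applied to $f+ih_k$ gives, for each $i$,
$$\sum_{P\text{ in generation }k}u_P\big(f(t_P)+ih_k\big)\le1+2V(f).$$

So the number of cells meeting $E(f,g)$ is at most $(5+11V(f))N_k/h_k$. By (8),
$$N_k/h_k=h_k/w_k\le2Lw_k^{\alpha-1}.$$
The cells have length $w_k$, so letting $k\to\infty$ yields
$$\mathcal H^{1-\alpha}(E(f,g))\le2L\,(5+11V(f)).$$
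The bound for $g_1=4g$ follows by applying this to $f/4$. This completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 1

If (1) holds, the function in Theorem 3 has impermeable graph, because countable sets are $\mathcal H^\varphi$-null.

Conversely, let $g\in C^\omega$ have impermeable graph. Admissibility gives $A_g(\delta)\le C^2\omega(\delta)^2/\delta$, so Theorem 2 implies (1).

The statement about removability follows from Proposition 5. ∎
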